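\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\title{Units modulo Circular Units: descent by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
In the cyclotomic $\Z_p$-extension of a real abelian field ($p$ odd), the $p$-parts of the groups of units modulo circular units agree, up to bounded kernels and cokernels, with the coinvariants of their inverse limit. Their orders therefore obey an Iwasawa formula. Belliard proved this, and its semi-local analogue, without the Main Conjecture. We give a shorter proof of both results, based on two elementary lemmas about lattices with Galois descent.
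\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a real abelian number field $K$, with cyclotomic $\Z_p$-extension $K_\infty=\bigcup K_n$. Put $\Ga=\Gal(K_\infty/K)$, $\Ga_n=\Gal(K_\infty/K_n)$ and $\La=\Z_p[[\Ga]]$. Let $B_n$ be the $p$-part of the group of units of $K_n$ modulo Sinnott's circular units, and let $B_\infty=\varprojlim B_n$. The descent theorem for these \emph{unit classes} says that the maps $(B_\infty)_{\Ga_n}\to B_n$ have bounded kernels and cokernels, and that $\#B_n$ equals $p^{\lambda n+\mu p^n}$ up to a bounded factor, where $\lambda$ and $\mu$ are the invariants of $B_\infty$. The same holds for semi-local units of norm one modulo circular units.

Nguyen Quang Do \cite[\S5]{N} obtained descent for unit classes from the Main Conjecture. Belliard \cite{B2} proved the theorem without the Main Conjecture and without Sinnott's index formula. He uses Tsuji's computation \cite{T} of a characteristic ideal to get finiteness, Kuz'min's theorem \cite{K} on $p$-units to bound the global kernels, and local class field theory to bound the semi-local cokernels. He passes between the two settings by global class field theory and Iwasawa's theorem on class groups. Vigui\'e \cite{Vi} adapted this method to elliptic units. Vauclair \cite[\S6.3]{Va} treats descent in the cyclotomic tower through a duality theory for normic systems in the derived category. He too avoids the Main Conjecture, and he points out that most of his study is independent of Leopoldt's conjecture.

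We prove the full theorem (theorem \ref{main}), with an exact formula for the orders, under the same restrictions as \cite{B2}. The argument involves no class groups, no reciprocity maps, no duality and no computation of a characteristic ideal. The idea is to work modulo the units of the base field. Descent then becomes injective, by a count of Jordan blocks (\S\ref{ker}), and injectivity forces the cokernels to stabilize (\S\ref{coker}). Both steps are pure algebra, and they apply to global and semi-local units alike. They already give the formula for $\#B_n$. To bound the kernels of the original maps we need one more fact, the finiteness of $(B_\infty)_\Ga$, which we prove by evaluating Coleman series (\S\ref{leo}).

Several ingredients have earlier sources. Dividing by $\nu_n$ instead of $\omega_n$ (see below) is Iwasawa's device for class groups. Lemma \ref{circ} is essentially \cite[lemme 2.5]{B1}, and we reprove it with the same splitting of the generators. For $p$-units, statements close to lemma \ref{key1} are due to Kuz'min \cite{K} and Greither \cite{G}, and stabilization results like lemma \ref{key2} are known through Galois cohomology (see \cite{Va}). The finiteness in lemma \ref{key3} is in \cite[theorem 1.1]{B2}, and the linear forms we use to prove it are variants of the usual specializations of the Coleman map. Our contribution is the elementary proofs in \S\S\ref{ker}--\ref{coker} and the short route from them to the theorem.

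We use the following notations. Modules are written additively, except in explicit computations with numbers.
\begin{itemize}
\item[] $\gamma$ is a topological generator of $\Ga$, $T=\gamma-1$, $\omega_n=\gamma^{p^n}-1$ and $\nu_n=\omega_n/T$. Thus $\nu_n$ is a distinguished polynomial in $T$ of degree $p^n-1$.
\item[] $U_n$ is the unit group of $K_n$, and $\Ub_n=U_n\otimes\Z_p$.
\item[] $D_n\subset K_n^\times$ is generated by $-1$ and, for all roots of unity $\zeta\neq1$, the numbers
$$\varepsilon_n(\zeta)=N_{\Q(\zeta)/\Q(\zeta)\cap K_n}(1-\zeta)=N_{K_n(\zeta)/K_n}(1-\zeta).$$
\item[] $C_n=D_n\cap U_n$ is the group of circular units, and $\Cb_n=C_n\otimes\Z_p$.
\item[] $\UC_n$ is the product, over the places $v\mid p$, of the groups of principal units of $K_{n,v}$. Its torsion subgroup is $W_n$, and $\UC_n^{(0)}$ is the kernel of $N_{K_n/\Q}\colon\UC_n\to1+p\Z_p$.
\item[] For a sequence $(M_n)$ with norm maps, $M_\infty=\varprojlim M_n$, and $\widetilde M_n$ is the image of $M_\infty$ in $M_n$. We write $\Ct_n$ for the image of $\Cb_\infty$ in $\Cb_n$.
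\end{itemize}

\section{Background: towers of lattices}\label{back}

Besides basic algebraic number theory, Nakayama's lemma and the exactness of inverse limits of compact groups, we use four classical results.
\begin{itemize}
\item[(A)] The group $C_n$ has finite index in $U_n$, and $N_{K_{n+1}/K_n}C_{n+1}\subset C_n\subset C_{n+1}$ \cite{Si}. The value of the index is not needed.
\item[(B)] Let $M$ be a finitely generated $\La$-module such that every $M/\nu_nM$ is finite. Then $M$ is torsion, and $\#(M/\nu_nM)=p^{\lambda n+\mu p^n+\delta}$ for large $n$, where $\lambda,\mu$ are the invariants of $M$ and $\delta$ is a constant \cite[\S13.3]{W}.
\item[(C)] (Leopoldt's conjecture for abelian fields, proved by Brumer; see \cite[theorem 5.18 and \S5.5]{W}.) The map $\Ub_n\to\UC_n$ is injective. If $\chi\neq1$ is an even $\overline\Q_p$-valued Dirichlet character of conductor $t$ and $\zeta\in\overline\Q_p$ has order $t$, then
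$$S(\chi,\zeta)=\sum_{b\in(\Z/t\Z)^\times}\chi(b)^{-1}\log_p(1-\zeta^b)\neq0 .$$
\item[(D)] (Coleman \cite{C}.) Fix roots of unity $\xi_i$ of order $p^i$, for $i\geq0$, with $\xi_{i+1}^p=\xi_i$. Let $H/\Q_p$ be finite and unramified, and let $\varphi$ be its Frobenius, extended so as to fix the $\xi_i$. For each norm-coherent sequence $u=(u_i)_{i\geq1}$ of units of the fields $H(\xi_i)$, there is a unique $g_u\in\mathcal O_H[[X]]^\times$ with $g_u(\xi_i-1)=\varphi^i(u_i)$ for all $i\geq1$.
\end{itemize}

Until the end of \S\ref{leo} we assume that \emph{every place above $p$ is totally ramified in $K_\infty/K$}. The general case will follow by changing the base field.

\medskip
\noindent{\bf Definition.} A \emph{tower of rank $r$} is a sequence $E_0\subset E_1\subset\cdots$ of $\La$-modules, free of finite rank over $\Z_p$, such that
$$E_n=E_m^{\Ga_n}\quad(m\geq n)\qquad\text{and}\qquad\rank_{\Z_p}(E_n/E_0)=r(p^n-1).$$
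The norm $E_m\to E_n$ is multiplication by $\nu_m/\nu_n$. In particular $\Et_n=(\nu_m/\nu_n)\Et_m\subset\Et_m$. We put
$$Q_n=E_n/(\Et_n+E_0).$$

\begin{lem}\label{towers}\
\begin{enumerate}
\item $W_\infty$ is $\Z_p$-free of some finite rank $s$, $\#W_n=p^{sn}\,\#W_0$, and $(W_\infty)_{\Ga_n}\to W_n$ is an isomorphism.
\item $(\Ub_n)$, $(\UC_n/W_n)$ and $(\UC_n^{(0)}/W_n)$ are towers of rank $[K:\Q]$.
\end{enumerate}
\end{lem}

\begin{proof}
A place $v$ with $\mmu_p\not\subset K_v$ contributes nothing to $W_n$. Any other place above $p$ contributes $\mmu_{p^{e+n}}$, for some $e\geq1$ independent of $n$. On these groups the norms are surjective and $\gamma$ acts through a generator of $1+p^e\Z_p$. This gives 1. It also gives $\widehat H^0(\Ga_n/\Ga_m,W_m)=0$, hence $H^1(\Ga_n/\Ga_m,W_m)=0$ because $W_m$ is finite.

Galois descent is clear for $\Ub_n$ and $\UC_n$. Since $1+p\Z_p$ is torsion-free, it holds for $\UC_n^{(0)}$, and $W_n\subset\UC^{(0)}_n$. It passes to the quotients by $W_n$ because $H^1$ vanishes. The three modules in 2 are torsion-free, of ranks $[K_n:\Q]-1$, $[K_n:\Q]$ and $[K_n:\Q]-1$.
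\end{proof}

\begin{lem}\label{circ}
For all $n$ we have $\Cb_n\subset\Ct_n+\Ub_0$.
\end{lem}

\begin{proof}
If the order of $\zeta$ is prime to $p$, then $\varepsilon_n(\zeta)$ is a unit at the places above $p$. It lies in $K$, because $\Q(\zeta)\cap K_n$ is unramified at $p$.

If $p$ divides the order of $\zeta$, choose $\zeta_0=\zeta$ and $\zeta_{i+1}^p=\zeta_i$. The numbers $1-\zeta_i$ are norm-coherent in the fields $\Q(\zeta_i)$, and also in the fields $K(\zeta_i)$ once $i$ is large. Given $m$, we have $K_m\subset K(\zeta_i)$ for large $i$, so $\eta_m=\varepsilon_m(\zeta_i)$ is independent of large $i$. The $\eta_m\in D_m$ are norm-coherent and are units outside $p$. By transitivity of norms, $\varepsilon_n(\zeta)$ is the norm of $\eta_n$ from $\Q(\zeta_i)\cap K_n$ to $\Q(\zeta)\cap K_n$, hence a product of conjugates of $\eta_n$ over $\Q$.

Thus every $c\in C_n$ can be written $c=x_nz$, where $z\in K^\times$ is a unit above $p$ and $(x_m)\in\varprojlim D_m$ consists of units outside $p$. As $c$ is a unit, so are $x_n$ and $z$. By total ramification the normalized valuations of $x_m$ above $p$ do not depend on $m$. Hence $x_m\in C_m$ for all $m$.
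\end{proof}

\section{Descent kernels}\label{ker}

Our first key lemma says that descent modulo $E_0$ has no kernel.

\begin{lem}\label{key1}
Let $(E_n)$ be a tower of rank $r$.
\begin{enumerate}
\item The $\La$-module $E_\infty$ can be generated by $r$ elements.
\item If $Q_n$ is finite, the projection induces an injection $E_\infty/\nu_nE_\infty\hookrightarrow E_n/E_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V_n=E_n/pE_n$, and let $\Vt_n$ be the image of $E_\infty$ in $V_n$. Fix $n$, and let $m>n$ and $k=p^m-p^n$. By Galois descent $E_m/E_n$ is torsion-free, so $V_n\subset V_m$. Since $\nu_m/\nu_n\equiv T^k\pmod p$, we have
$$\Vt_n\subset T^kV_m .$$
The operator $T$ is nilpotent on $V_m$, and the $\mathbb F_p[T]$-module $T^kV_m$ needs one generator for each Jordan block of size greater than $k$. There are at most $(\dim V_m)/k$ such blocks, and this ratio tends to $r$ as $m\to\infty$. So $T^kV_m$ can be generated by $r$ elements when $m$ is large. The same is true of its submodule $\Vt_n$, since $\mathbb F_p[T]$ is principal. Now $E_\infty/pE_\infty=\varprojlim V_n=\varprojlim\Vt_n$. Hence $E_\infty/(p,T)E_\infty=\varprojlim\Vt_n/T\Vt_n$ has dimension at most $r$, and Nakayama's lemma for compact modules gives 1.

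The map in 2 is well defined because $\nu_nE_n\subset E_0$. By 1 we get a composite
$$(\La/\nu_n\La)^r\twoheadrightarrow E_\infty/\nu_nE_\infty\longrightarrow E_n/E_0$$
between two free $\Z_p$-modules of the same rank $r(p^n-1)$. Its cokernel $Q_n$ is finite, so it is injective. This proves 2.
\end{proof}

\section{Descent cokernels}\label{coker}

The second key lemma follows from the first.

\begin{lem}\label{key2}
Let $(E_n)$ be a tower in which every $Q_n$ is finite. Then $\#Q_n$ is constant for large $n$.
\end{lem}

\begin{proof}
By compactness $\Et_1$ is the intersection of the decreasing compact groups $(\nu_m/\nu_1)E_m$. The subgroup $\Et_1+E_0$ is open in $E_1$. We can therefore fix $m\geq1$ such that $\theta=\nu_m/\nu_1$ satisfies $\theta E_m\subset\Et_1+E_0$. Let $n\geq m$. Then $\theta$ kills the image of $E_m$ in $Q_n$.

We claim that \emph{every element of $Q_n$ killed by $\nu_m$ lies in the image of $E_m$}. Let $u\in E_n$ satisfy $\nu_mu\equiv x_n\pmod{E_0}$ with $x\in E_\infty$. Multiplying by $\nu_n/\nu_m$ gives $x_m\equiv\nu_nu\equiv0\pmod{E_0}$. By lemma \ref{key1}, $x=\nu_my$ with $y\in E_\infty$. Then $\nu_m(u-y_n)\in E_0$, so $\omega_m(u-y_n)=0$, that is, $u-y_n\in E_m$. This proves the claim.

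Consequently, for $q\in Q_n$, the equality $\nu_1\theta q=0$ implies $\theta q=0$. So $\nu_1$ is injective on the finite module $\theta Q_n$. It is also nilpotent there, as it lies in the maximal ideal of $\La$. Hence $\theta Q_n=0$, and so $\nu_mQ_n=0$. By the claim, $E_m\to Q_n$ is onto. As this holds for all $n\geq m$, the inclusions induce surjections $Q_m\to Q_{m+1}\to\cdots$, and the orders stabilize.
\end{proof}

\section{A consequence of Brumer's theorem}\label{leo}

The last key lemma concerns only the coinvariants at the bottom of the tower.

\begin{lem}\label{key3}\
\begin{enumerate}
\item $(\Ub_\infty/\Cb_\infty)_\Ga$ and $(\UC_\infty/\Cb_\infty)_\Ga$ are finite.
\item $\UC_\infty=\varprojlim\UC_n^{(0)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The norm $\UC_\infty\to1+p\Z_p$ factors through $(\UC_\infty/\Cb_\infty)_\Ga$ and has a torsion-free target, so 2 follows from 1.

By lemmas \ref{towers} and \ref{key1}, the $\Z_p$-modules $(\Ub_\infty)_\Ga$ and $(\UC_\infty)_\Ga$ are finitely generated of rank at most $r=[K:\Q]$. To prove 1 it is thus enough to show that the image of $\Cb_\infty$ in $(\UC_\infty)_\Ga$ has rank at least $r$. For each of the $r$ characters $\chi$ of $\Gal(K/\Q)$ we shall construct a $\Z_p$-linear map $\ell_\chi\colon\UC_\infty\to\overline\Q_p$ such that
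$$\ell_\chi(\sigma u)=\chi(\sigma)\ell_\chi(u)\quad\text{for }\sigma\in\Gal(K_\infty/\Q),\qquad\ell_\chi(\Cb_\infty)\neq0 .$$
This suffices: these maps factor through $(\UC_\infty)_\Ga$, and their restrictions to $\Cb_\infty$ are linearly independent, being eigenvectors for distinct characters.

Put $L_i=\Q(\mmu_{fp^i})$, with $f$ prime to $p$ and such that $K_\infty\subset L_\infty$. Let $R_i=\Z[\mmu_{fp^i}]\otimes\Z_p$ and $\mathcal V=\varprojlim R_i^\times$. For large $i$ the field $K_\infty\cap L_i$ is a layer of $K_\infty/K$, and $K_\infty L_i=L_\infty$. Hence $\UC_\infty\subset\mathcal V$, and the group $\Delta=\Gal(L_\infty/K_\infty)$ is identified with $\Gal(L_i/K_\infty\cap L_i)$.

Applying (D) to each factor of $R_0$ gives a map $u\mapsto g_u$ from $\mathcal V$ to $R_0[[X]]^\times$. It is continuous, since its graph is closed and both groups are compact. By uniqueness it is a homomorphism, and $g_{\sigma u}(X)=(\sigma g_u)((1+X)^{\kappa(\sigma)}-1)$ for $\sigma\in\Gal(L_\infty/\Q)$, where $\kappa$ is the cyclotomic character. So $u\mapsto g_u(\xi_j-1)\in R_j^\times$ is Galois equivariant for every $j$, including $j=0$. Fix an embedding $\iota\colon L_\infty\to\overline\Q_p$ and extend it to the $R_j$ by linearity. If $\chi$ has conductor $dp^j$ with $d\mid f$, put
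$$\ell_\chi(u)=\sum_{\sigma\in\Gal(L_j/\Q)}\chi(\sigma)^{-1}\log_p\iota\sigma\bigl(g_u(\xi_j-1)\bigr)\qquad(u\in\mathcal V).$$
This continuous homomorphism transforms by $\chi$ under $\Gal(L_\infty/\Q)$.

Let $\zeta$ have order $d$, and let the integer $a$ be a primitive root modulo $p^2$. Put
$$g=1-\zeta(1+X)\quad\text{if }d>1,\qquad g=\frac{(1+X)^a-1}{X}\quad\text{if }d=1 .$$
The numbers $u_i=\varphi^{-i}(g(\xi_i-1))$, $i\geq1$, form a norm-coherent sequence $u$ of circular units of the $L_i$, and $g_u=g$. Up to the factor $[L_j:\Q(\mmu_{dp^j})]$, the value $\ell_\chi(u)$ is
$$\begin{cases}S(\chi,\zeta\xi_j)&\text{if }d>1,\\ (\chi(a)-1)\,S(\chi,\xi_j)&\text{if }d=1\text{ and }\chi\neq1,\\ \log_pa&\text{if }\chi=1.\end{cases}$$
In view of (C), none of these vanishes. Finally $\prod_{\sigma\in\Delta}\sigma u$ is a norm-coherent sequence of circular units of the $K_n$. A suitable power of it consists of principal units, and so lies in $\Cb_\infty\subset\UC_\infty$. Since $\chi$ is trivial on $\Delta$, the value of $\ell_\chi$ on that power is a nonzero multiple of $\ell_\chi(u)$.
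\end{proof}

\section{The descent theorem for unit classes}

\begin{theo}\label{main}
Let $K$ be any real abelian field and $p$ any odd prime. Consider either
$$B_n=\Ub_n/\Cb_n,\quad B_\infty=\Ub_\infty/\Cb_\infty,\qquad\text{or}\qquad B_n=\UC_n^{(0)}/\Cb_n,\quad B_\infty=\UC_\infty/\Cb_\infty .$$
\begin{enumerate}
\item The $\La$-module $B_\infty$ is finitely generated and torsion. If $\lambda$ and $\mu$ are its structural invariants, there is an integer $\delta$ such that $\#B_n=p^{\lambda n+\mu p^n+\delta}$ for all large $n$.
\item The kernels and cokernels of the natural maps $(B_\infty)_{\Ga_n}\to B_n$ are finite, of orders bounded independently of $n$.
\end{enumerate}
\end{theo}

\begin{proof}
The $B_n$ are finite, by (A) in the global case and by (A) and (C) in the semi-local case. Replacing $K$ by a layer $K_h$ changes $(n,\lambda,\mu)$ into $(n-h,\lambda,p^h\mu)$, which does not affect 1. Nor does it affect 2, since $(B_\infty)_{\Ga_n}$ is a quotient of $(B_\infty)_{\Ga_h}$ for $n<h$. So we may assume that $K_\infty/K$ is totally ramified above $p$.

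Let $E_n$ be $\Ub_n$ in the global case and $\UC_n^{(0)}/W_n$ in the semi-local case. This is a tower, and the torsion-free group $\Cb_n$ embeds in $E_n$ with finite index. Put $A_n=E_n/\Cb_n$. Then $A_\infty=E_\infty/\Cb_\infty$ is finitely generated by lemma \ref{key1}. Let $Z_n$ be the image of $A_0$ in $A_n$. The maps $Z_n\to Z_{n+1}$ are onto, so $\#Z_n$ is eventually constant.

Lemma \ref{circ} gives
$$\Cb_n+E_0=\Ct_n+E_0\subset\Et_n+E_0 .$$
Hence the $Q_n$ are finite, and $\#Q_n$ is eventually constant by lemma \ref{key2}. Now divide both sides of the injection of lemma \ref{key1} by the image of $\Cb_\infty$. We obtain the exact sequence
\begin{equation}\label{seq}
0\longrightarrow A_\infty/\nu_nA_\infty\longrightarrow A_n/Z_n\longrightarrow Q_n\longrightarrow0 .
\end{equation}
With (B), this proves 1 for $(A_n)$.

The sequence (\ref{seq}) also shows that the cokernel of $A_\infty/\omega_nA_\infty\to A_n$ has order at most $\#Z_n\cdot\#Q_n$, and that its kernel lies in $\nu_nA_\infty/\omega_nA_\infty$. Multiplication by $\nu_n$ maps $A_\infty/TA_\infty$ onto this last group, and $A_\infty/TA_\infty$ is finite by lemma \ref{key3}. This proves 2 for $(A_n)$, and the global case is complete.

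In the semi-local case we have exact sequences $0\to W_n\to B_n\to A_n\to0$ for finite $n$, and also for $n=\infty$ by part 2 of lemma \ref{key3}. We apply part 1 of lemma \ref{towers}. Passing from $A$ to $B$ adds $s$ to $\lambda$, leaves $\mu$ unchanged, and multiplies the orders by $p^{sn}\,\#W_0$. This gives 1. Since $(W_\infty)_{\Ga_n}\to W_n$ is an isomorphism, the snake lemma shows that the descent maps for $A$ and $B$ have isomorphic kernels and isomorphic cokernels. This gives 2.
\end{proof}

\begin{itemize}
\item[] {\it Remark.} The formula for $\#(\Ub_n/\Cb_n)$ uses neither (C) nor (D), nor anything from \S\ref{leo}. Its only arithmetic inputs are Dirichlet's unit theorem, (A) and lemma \ref{circ}. This is the formula which, combined with Sinnott's index formula and Iwasawa's theorem, shows that unit classes and ideal classes have the same $\lambda$ and $\mu$ invariants \cite[\S6]{B2}.
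\end{itemize}

\end{document}
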